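\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\bf i}}
\newcommand{\jj}{{\bf j}}
\newcommand{\HH}{\mathcal{H}_{\iota,\Delta}}
\newcommand{\cube}{\textnormal{cube}}
\newcommand{\trunc}{\textnormal{trunc}}
\newcommand{\paths}{\textnormal{paths}}

\begin{document}

\title{An Elementary Error Analysis for `Regression Anytime'}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Bender and Schweizer for RAWBFST, their least-squares Monte Carlo algorithm for conditional expectations with stochastic derivative weights. On each cube of the partition, the error is bounded deterministically unless the regression is rejected. The probability of rejection is bounded by a scalar Chernoff estimate at finitely many unit vectors. Neither matrix concentration nor a change of measure is needed. The proof covers all parameter choices of the original theorem and removes the logarithmic factor from its error bound.
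\end{abstract}

\section{Introduction}

Probabilistic schemes for dynamic programming and for nonlinear parabolic equations require a conditional expectation at every time step, often with a random weight that turns it into an approximate derivative \cite{FTW}. Least-squares Monte Carlo, popularized by Longstaff and Schwartz \cite{LS}, estimates such expectations by regression on simulated data. In the `regression later' variant of Glasserman and Yu \cite{GY}, one fits the integrand and then integrates the fit exactly. The data then carry no noise, so one may hope to beat the Monte Carlo rate.

Bender and Schweizer \cite{BS} confirmed this for their algorithm RAWBFST (`Regression Anytime with Brute-Force SVD Truncation'). It fits a polynomial to the integrand on each cube of a partition, and rejects the fit if the regression matrix has a small singular value. Their main theorem states that, for a smooth enough integrand, any polynomial rate in the step size is attained with logarithmically many samples per cube. Their proof, the only one we know of, first develops an $L^2$-theory of noiseless regression for non-orthonormal bases, related to \cite{CDL,CM} and based on the matrix Bernstein inequality \cite{Tropp}. It then verifies the hypotheses of this theory for an Euler step and transfers the result to the law of the state variable.

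The theorem can be reached directly. Our starting point is that the algorithm truncates its Gaussian innovations, so every simulated Euler step is much shorter than the side of a cube, \emph{for every realization}. This has two consequences.

First, all points at which the integrand or the fit is evaluated lie in a slightly larger cube. There the integrand is uniformly close to its Taylor polynomial, and hence so is every accepted fit. A uniform bound can be integrated against any probability measure, so the sampling distribution never has to be compared with the law of the state variable.

Second, the sample is a uniformly small perturbation of a sample from the uniform distribution, for which the basis is exactly orthonormal. As the number of basis functions per cube is fixed, a single appeal to uniform continuity removes the perturbation and reduces the smallest singular value to finitely many scalar sums.

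The individual tools are known. Bounding a stable least-squares fit by the best uniform approximation is the argument of \cite[Theorem 2(iii)]{CM}, credited there to \cite{CCMNT}. Local polynomial estimators with an eigenvalue cut-off are analyzed pointwise in \cite{AT}. The scalar inequality we use is the one in Maurer \cite{Ma}, and combining such an inequality with a finite net is a standard route to smallest eigenvalues, discussed in \cite{Ol,Zetal}. Taylor expansion, Gaussian integration by parts and the tail bound for the state variable play the same roles as in \cite{BS}. Our contribution is to show that these tools suffice for the full theorem, including its explicit conditions on the sample size and the threshold. No result of the cited papers is assumed.

Section \ref{sec:alg} states the algorithm and the theorem and compares the two proofs. Section \ref{sec:sv} contains our only lemma, and Section \ref{sec:proof} proves the theorem. Section \ref{sec:outlook}, which is not needed for that proof, shows that coarser cubes give the same accuracy.

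\subsection*{Notation}
We write $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$ for the usual vector norms, $\|\cdot\|_2$ for the spectral norm and $\|\cdot\|_\infty$ for the supremum norm of a function. The vector $[w]_r$ arises from $w$ by clipping each coordinate to $[-r,r]$. The space $\mathcal C_b^k(\R^D)$ consists of the $\mathcal C^k$-functions that are bounded together with their derivatives up to order $k$. The number $\chi_D^2(a)$ is exceeded with probability $a$ by a $\chi^2$-variable with $D$ degrees of freedom. The letter $C$ denotes constants that may change from line to line. They may depend on the fixed parameters and on the $\mathcal C_b^{Q+1}$-norm of $y$, but never on $\Delta$, the cube, the point of evaluation or the sample. Numbered statements of \cite{BS} refer to the arXiv version.

\section{RAWBFST: Statement and discussion of the result}\label{sec:alg}

\subsection{Setting}

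Let $X_1$ be an $\R^D$-valued random variable with law $\mu_1$, and let $\xi$ be an independent standard normal vector in $\R^D$. Given measurable $b:\R^D\to\R^D$ and $\sigma:\R^D\to\R^{D\times D}$, one Euler step of size $\Delta$ leads to $X_2=S(X_1,\xi)$, where
$$
S(x,w)=x+b(x)\Delta+\sigma(x)\sqrt\Delta\,w .
$$

\begin{ass}\label{ass}
There are positive constants $C_{1,f},C_{2,f},C_{b,\sigma}$ such that $\mu_1$ has a Lebesgue density $f$ and, for all $x\in\R^D$,
$$
f(x)\le \frac{C_{1,f}}{(2\pi C_{2,f})^{D/2}}\exp\Big\{-\frac{|x|_2^2}{2C_{2,f}}\Big\},\qquad |b(x)|_2+\|\sigma(x)\|_2\le C_{b,\sigma}.
$$
\end{ass}

Fix $\iota\in\N_0^D$ and put $n=|\iota|_1$. With the Hermite polynomials $\mathcal H_q(u)=(-1)^qe^{u^2/2}\frac{d^q}{du^q}e^{-u^2/2}$, the derivative weight is $\HH(w)=\Delta^{-n/2}\prod_{d=1}^D\mathcal H_{\iota_d}(w_d)$. For a function $y:\R^D\to\R$, the goal is to approximate
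$$
z(x)=E[\HH(\xi)y(X_2)\,|\,X_1=x]=E[\HH(\xi)\,y(S(x,\xi))].
$$
We need two properties of the weight. Since it is a polynomial of degree $n$,
\begin{equation}\label{eq:growth}
|\HH(w)|\le C\Delta^{-n/2}(1+|w|_2)^n .
\end{equation}
Moreover, let $g$ be a $\mathcal C^n$-function whose derivatives of orders $0,\dots,n$ grow at most polynomially. Integration by parts gives $E[\HH(\xi)g(S(x,\xi))]=\Delta^{-n/2}E[\partial_w^\iota\, g(S(x,w))|_{w=\xi}]$. Each derivative in $w$ produces a factor $\sqrt\Delta$ and entries of the bounded matrix $\sigma(x)$, so
\begin{equation}\label{eq:ibp}
\big|E[\HH(\xi)g(S(x,\xi))]\big|\le C\sum_{|\kappa|_1=n}E\big[|(\partial^\kappa g)(S(x,\xi))|\big].
\end{equation}
In particular, $\|z\|_\infty\le C$ for $y\in\mathcal C^{Q+1}_b(\R^D)$ with $Q\ge n$.

The basis is built from the Legendre polynomials $\mathcal L_q$, normalized by $\mathcal L_q(1)=1$. For $Q\in\N$ and $K=\binom{D+Q}{D}$, let $p:\R^D\to\R^K$ have the components
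$$
p_\jj(u)=\prod_{d=1}^D\sqrt{2j_d+1}\,\mathcal L_{j_d}(u_d),\qquad \jj\in\N_0^D,\ |\jj|_1\le Q .
$$
They form a basis of the polynomials of degree at most $Q$. Let $V$ be uniform on $[-1,1]^D$. The orthogonality of the $\mathcal L_q$ and the classical bound $|\mathcal L_q|\le1$ on $[-1,1]$ give
\begin{equation}\label{eq:legendre}
E[p(V)p(V)^\top]=\mathbb I_K,\qquad |p(V)|_2^2\le m:=\sum_{|\jj|_1\le Q}\ \prod_{d=1}^D(2j_d+1).
\end{equation}

\subsection{The algorithm and its error bound}

\begin{alg}[{\cite[Algorithm 2.3]{BS}}]\label{alg}
Given $L,Q\in\N$, $\tau\in(0,1)$, $\gamma_\cube\in(0,1/2)$ and positive constants $c_\cube$, $c_{1,\trunc}$, $c_{2,\trunc}$, $\gamma_{1,\trunc}$, $\gamma_{2,\trunc}$, set
\begin{gather*}
h=c_\cube\Delta^{\gamma_\cube},\qquad r_1=\sqrt{C_{2,f}\,\chi^2_D(c_{1,\trunc}\Delta^{\gamma_{1,\trunc}})},\\
r_2=\sqrt{2\log\big(c_{2,\trunc}\Delta^{-\gamma_{2,\trunc}}\log(\Delta^{-1})\big)}.
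\end{gather*}
\begin{itemize}
\item \emph{Partition.} For $\ii\in\Z^D$, let $\Gamma_\ii=\prod_d(hi_d,h(i_d+1)]$, with center $a_\ii$. Let $I$ index the cubes that meet $\{|x|_2\le r_1\}$, and put $\Gamma=\bigcup_{\ii\in I}\Gamma_\ii$.
\item \emph{Basis.} For $\ii\in I$, let $\eta_\ii(u)=p(2(u-a_\ii)/h)$.
\item \emph{Sampling.} Draw independently $U_{\ii,l}$ uniform on $\Gamma_\ii$ and $\xi_{\ii,l}$ standard normal, $l=1,\dots,L$, and put $X_{\ii,l}=S(U_{\ii,l},[\xi_{\ii,l}]_{r_2})$. Let $A_\ii$ be the $L\times K$ matrix with rows $\eta_\ii(X_{\ii,l})^\top$, and let $Y_\ii=(y(X_{\ii,l}))_{l\le L}$.
\item \emph{Regression.} Let $s_\ii=\min_{|v|_2=1}|A_\ii v|_2$ be the $K$th singular value of $A_\ii$. If $s_\ii^2\ge\tau L$, let $\alpha_\ii$ be the unique minimizer of $|Y_\ii-A_\ii\alpha|_2$. Otherwise let $\alpha_\ii=0$. Put $\hat y_\ii=\alpha_\ii^\top\eta_\ii$.
\item \emph{Output.} Return $\hat z(x)=0$ for $x\notin\Gamma$, and
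$$
\hat z(x)=E_\xi\big[\HH([\xi]_{r_2})\,\hat y_\ii(S(x,[\xi]_{r_2}))\big]\quad\text{for }x\in\Gamma_\ii,\ \ii\in I,
$$
where $E_\xi$ integrates over $\xi$ with the sample held fixed.
\end{itemize}
\end{alg}

In \cite{BS} the minimizer is written as the pseudoinverse of $A_\ii$ applied to $Y_\ii$, which is the same vector.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold, and let $\rho\in\N$, $Q\ge n+\rho$ and $y\in\mathcal C_b^{Q+1}(\R^D)$. Run Algorithm \ref{alg} with
\begin{gather*}
\gamma_\cube=\frac{\rho+n}{2(Q+1)},\qquad\gamma_{1,\trunc}=\rho,\qquad\gamma_{2,\trunc}=\tfrac32(\rho+n),\\
L=\lceil\rho\,c_{1,\paths}\log(c_{2,\paths}\Delta^{-1})\rceil,
\end{gather*}
where
\begin{equation}\label{eq:cond}
c_{2,\paths}>0,\qquad c_{1,\paths}>2m,\qquad 0<\tau<1-\sqrt{2m/c_{1,\paths}}.
\end{equation}
Then there are $C,\Delta_0>0$ such that, for all $\Delta\le\Delta_0$,
$$
E\left[\int_{\R^D}|z(x)-\hat z(x)|^2\mu_1(dx)\right]\le C\Delta^\rho .
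$$
\end{thm}

\begin{rem}
The main theorem of Bender and Schweizer \cite[Theorem 2.5]{BS} is this statement with $c^*_\paths=\frac23+\frac83m$ in place of $2m$ in \eqref{eq:cond}, and with the bound $C\log(\Delta^{-1})^{D/2}\Delta^\rho$. Since $c^*_\paths>2m$, every parameter choice allowed there is allowed here. Thus Theorem \ref{thm:main} contains their theorem.
\end{rem}

\subsection{Comparison with the original proof}

Lemma \ref{lem} below replaces the matrix Bernstein inequality, the perturbation analysis of the expected regression matrix, and the calibration of constants \cite[Lemmas 4.7 and 5.3--5.5]{BS}. The deterministic estimate \eqref{eq:coef} replaces the $L^2$ error decomposition \cite[Lemma 4.5]{BS}. One application of the Cauchy--Schwarz inequality replaces the gradient and moment estimates of \cite[Lemma 5.1]{BS}. The change of measure in \cite[Lemma 5.2]{BS} is not needed at all. It costs the volume of $\Gamma$, which is the origin of the factor $\log(\Delta^{-1})^{D/2}$.

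The longer route has merits of its own. It yields a regression bound for general bases \cite[Theorem 4.3]{BS}, which we do not reprove. Its bound on the rejection probability also has the prefactor $2K$, whereas ours has the cardinality of a net, which is exponential in $K$. This does not matter for the theorem, in which $K$ is fixed and $C$, $\Delta_0$ are unspecified.

\section{The smallest singular value for a perturbed uniform sample}\label{sec:sv}

\begin{lem}\label{lem}
Let $0<\tau<t<1$. There are $\epsilon\in(0,1]$ and $N\in\N$, depending only on $D,Q,\tau,t$, with the following property. Let $V_1,\dots,V_L$ be independent and uniform on $[-1,1]^D$, and let $W_1,\dots,W_L$ be any random vectors with $|W_l-V_l|_2\le\epsilon$. Then the matrix $A$ with rows $p(W_l)^\top$ satisfies
$$
P\Big(\min_{|v|_2=1}|Av|_2^2<\tau L\Big)\le N\exp\Big\{-\frac{(1-t)^2L}{2m}\Big\}.
$$
\end{lem}

\begin{proof}
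Let $\mathbb S$ be the unit sphere of $\R^K$. The function $\psi(v,u)=(v^\top p(u))^2$ is uniformly continuous on $\mathbb S\times[-2,2]^D$. Choose $\epsilon\in(0,1]$ such that $\psi$ changes by at most $t-\tau$ when each of its two arguments moves by at most $\epsilon$. Choose $v_1,\dots,v_N\in\mathbb S$ such that every point of $\mathbb S$ is within distance $\epsilon$ of one of them. If $|Av|_2^2=\sum_l\psi(v,W_l)<\tau L$ for some $v\in\mathbb S$, then $\sum_l\psi(v_k,V_l)<tL$ for some $k\le N$.

It remains to bound the probability of the latter event for fixed $k$ and to sum over $k$. By \eqref{eq:legendre}, the i.i.d.\ variables $Z_l=\psi(v_k,V_l)$ satisfy $0\le Z_l\le m$ and $E[Z_l]=1$, hence $E[Z_l^2]\le m$. Since $e^{-s}\le1-s+s^2/2$ for $s\ge0$, we have for $\theta>0$
$$
E[e^{-\theta Z_l}]\le1-\theta+m\theta^2/2\le e^{-\theta+m\theta^2/2}.
$$
Markov's inequality with $\theta=(1-t)/m$ now gives
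\[
P\Big(\sum_{l=1}^LZ_l<tL\Big)\le e^{L(\theta t-\theta+m\theta^2/2)}=\exp\Big\{-\frac{(1-t)^2L}{2m}\Big\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $t=1-\sqrt{2m/c_{1,\paths}}$. Then $\tau<t<1$ by \eqref{eq:cond}, and we take $\epsilon$ and $N$ from Lemma \ref{lem}. We have $\gamma_\cube<1/2$, because $Q\ge n+\rho$, and $r_2=O(\sqrt{\log(\Delta^{-1})})$. Hence there is $\Delta_0\le e^{-1}$ such that, for $\Delta\le\Delta_0$, the parameters $r_1,r_2,L$ are well defined and positive, and
\begin{equation}\label{eq:short}
|S(x,[w]_{r_2})-x|_2\le C_{b,\sigma}\big(\Delta+\sqrt{D\Delta}\,r_2\big)\le\epsilon h/2\qquad\text{for all }x,w\in\R^D.
\end{equation}
Fix $\Delta\le\Delta_0$ and $\ii\in I$. We drop the index $\ii$ from $a,\eta,U_l,X_l,A,Y,s,\alpha,\hat y$, and write
$$
B=a+[-h,h]^D,\qquad G=\{s^2\ge\tau L\}.
$$
By \eqref{eq:short}, $S(x,[w]_{r_2})\in B$ for all $x\in\Gamma_\ii$ and $w\in\R^D$. In particular, all $X_l$ lie in $B$.

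\medskip\noindent
\emph{Step 1: Rejection is rare.} By \eqref{eq:short}, Lemma \ref{lem} applies to $V_l=2(U_l-a)/h$ and $W_l=2(X_l-a)/h$. The choices of $t$ and $L$ yield
\begin{equation}\label{eq:bad}
P(G^c)\le Ne^{-L/c_{1,\paths}}\le N(\Delta/c_{2,\paths})^\rho .
\end{equation}

\medskip\noindent
\emph{Step 2: An accepted fit is uniformly accurate.} Write the Taylor polynomial of $y$ of degree $Q$ at $a$ as $\beta^\top\eta$, so that $|y-\beta^\top\eta|\le Ch^{Q+1}$ on $B$. On $G$, the vector $A(\alpha-\beta)$ is the orthogonal projection of $Y-A\beta$ onto the range of $A$. Therefore
\begin{equation}\label{eq:coef}
\sqrt{\tau L}\,|\alpha-\beta|_2\le|A(\alpha-\beta)|_2\le|Y-A\beta|_2\le C\sqrt L\,h^{Q+1}.
\end{equation}
On $B$ we also have $|\eta|_2\le\max_{[-2,2]^D}|p|_2\le C$. Hence
\begin{equation}\label{eq:sup}
\sup_B|y-\hat y|\le Ch^{Q+1}\qquad\text{on }G .
\end{equation}

\medskip\noindent
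\emph{Step 3: Inserting the weight.} Let $x\in\Gamma_\ii$ and $F(w)=\HH(w)y(S(x,w))$, so that $z(x)=E[F(\xi)]$. The variables $F(\xi)$ and $F([\xi]_{r_2})$ agree unless $|\xi|_\infty>r_2$. By \eqref{eq:growth}, both are bounded in absolute value by $C\Delta^{-n/2}(1+|\xi|_2)^n$. The Cauchy--Schwarz inequality and the tail bound $P(|\xi|_\infty>r_2)\le2De^{-r_2^2/2}\le C\Delta^{\rho+n}$ give
\begin{equation}\label{eq:clip}
\big|z(x)-E[F([\xi]_{r_2})]\big|\le C\Delta^{-n/2}P(|\xi|_\infty>r_2)^{1/2}\le C\Delta^{\rho/2}.
\end{equation}
Since $S(x,[\xi]_{r_2})\in B$, the bounds \eqref{eq:growth} and \eqref{eq:sup} show that, on $G$,
$$
\big|E[F([\xi]_{r_2})]-\hat z(x)\big|\le E\big[|\HH([\xi]_{r_2})|\big]\,\sup_B|y-\hat y|\le C\Delta^{-n/2}h^{Q+1}.
$$
As $h^{Q+1}=c_\cube^{Q+1}\Delta^{(\rho+n)/2}$, we obtain
\begin{equation}\label{eq:good}
|z(x)-\hat z(x)|\le C\Delta^{\rho/2}\qquad\text{on }G,\text{ for all }x\in\Gamma_\ii .
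\end{equation}

\medskip\noindent
\emph{Step 4: Integration.} On $G^c$, the function $\hat z$ vanishes on $\Gamma_\ii$, and $\|z\|_\infty\le C$ by \eqref{eq:ibp}. Thus \eqref{eq:bad} and \eqref{eq:good} give $E[|z(x)-\hat z(x)|^2]\le C\Delta^\rho$ for $x\in\Gamma_\ii$. The constant does not depend on $\ii$, so this holds for every $x\in\Gamma$. Outside $\Gamma$ we have $\hat z=0$, and by Assumption \ref{ass} and the choice of $r_1$,
$$
\mu_1(\Gamma^c)\le P(|X_1|_2>r_1)\le C_{1,f}\,P(C_{2,f}|\xi|_2^2>r_1^2)=C_{1,f}\,c_{1,\trunc}\Delta^\rho .
$$
By Tonelli's theorem,
$$
E\left[\int_{\R^D}|z-\hat z|^2\,d\mu_1\right]\le C\Delta^\rho\mu_1(\Gamma)+\|z\|_\infty^2\,\mu_1(\Gamma^c)\le C\Delta^\rho .
$$
This completes the proof. \qed

\section{Outlook: Coarser cubes}\label{sec:outlook}

Like the proof in \cite{BS}, Step 3 pays a factor $\Delta^{-n/2}$ for the weight. But \eqref{eq:coef} also controls the derivatives of the fit. Integrating by parts therefore reduces the price to $h^{-n}$, the loss familiar from moving least squares \cite{Mi,TAS}.

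\begin{prop}
Theorem \ref{thm:main} remains true for every $\gamma_\cube$ with
$$
\frac{\rho}{2(Q+1-n)}\le\gamma_\cube<\frac12 .
$$
\end{prop}

\begin{proof}
Apart from $0<\gamma_\cube<1/2$, the value of $\gamma_\cube$ was used only to obtain \eqref{eq:good}, so it suffices to prove \eqref{eq:good} again. We work on $G$, fix $x\in\Gamma_\ii$, and let $g=y-\hat y=(y-\beta^\top\eta)+(\beta-\alpha)^\top\eta$. For $|\kappa|_1=k\le Q$ and all $u\in\R^D$, Taylor's formula and the definition of $\eta$ give
$$
|\partial^\kappa(y-\beta^\top\eta)(u)|\le C|u-a|_2^{Q+1-k},\qquad|\partial^\kappa\eta(u)|_2\le Ch^{-k}(1+|u-a|_2/h)^Q .
$$
Since $\sqrt\Delta\le Ch$, we have $|S(x,w)-a|_2\le Ch(1+|w|_2)$. Together with \eqref{eq:coef}, this yields
$$
|(\partial^\kappa g)(S(x,w))|\le Ch^{Q+1-k}(1+|w|_2)^{Q+1}.
$$
Put $\hat F(w)=\HH(w)\hat y(S(x,w))$. The case $k=n$ and \eqref{eq:ibp} give
$$
|z(x)-E_\xi[\hat F(\xi)]|\le Ch^{Q+1-n}\le C\Delta^{\rho/2}.
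$$
The case $k=0$, the boundedness of $y$ and \eqref{eq:growth} give $|\hat F(w)|\le C\Delta^{-n/2}(1+|w|_2)^{n+Q+1}$. Hence the argument for \eqref{eq:clip} applies to $\hat F$ and shows that $|E_\xi[\hat F(\xi)]-\hat z(x)|\le C\Delta^{\rho/2}$. Adding the two bounds proves \eqref{eq:good}.
\end{proof}

Up to logarithmic factors, the algorithm uses $h^{-D}$ samples. With the smallest admissible $\gamma_\cube$, a root mean squared error of order $\delta=\Delta^{\rho/2}$ thus requires $\delta^{-D/(Q+1-n)}$ samples, again up to logarithms. The corresponding count in \cite{BS} is $\delta^{-D(1+n/\rho)/(Q+1)}$. The new exponent is strictly smaller for $n\ge1$, because
$$
(\rho+n)(Q+1-n)-\rho(Q+1)=n(Q+1-n-\rho)>0 .
$$

\end{document}
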